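\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sfd}{\mathsf d}
\newcommand{\sfm}{\mathsf m}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\Copt}{\mathcal C_{\mathrm{opt}}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Volume non-collapsing via the volume radius]
{Gagliardo--Nirenberg inequalities and volume non-collapsing:
a short proof via the volume radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krist\'aly proved that a Gagliardo--Nirenberg, $L^p$-logarithmic Sobolev or
Faber--Krahn-type inequality on a $\mathsf{CD}(K,n)$ space with $K\ge0$ forces
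$K=0$ and a sharp lower bound $\sfm(B_x(\rho))\ge C_0\rho^n$ for all balls. We
give one short proof for all these inequalities. The Euclidean profile is
composed with the \emph{volume radius} of concentric balls instead of the
distance function. Lebesgue norms, entropy and the measure of the support are
then exactly Euclidean, and the Bishop--Gromov inequality bounds the gradient in
terms of the very ball to be estimated. Neither differential inequalities nor
volume asymptotics are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-negatively curved space which supports a Gagliardo--Nirenberg inequality
cannot collapse. Krist\'aly \cite{K16} established the sharp form of this
principle under the curvature-dimension condition of Lott and Villani \cite{LV}
and Sturm \cite{Sturm}. In this note we
\begin{itemize}
\item[(a)] prove his \emph{volume non-collapsing theorem} and both of its limit
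cases by a single change of variable;
\item[(b)] read off the corresponding \emph{rigidity} statement for Riemannian
manifolds.
\end{itemize}
The Euclidean facts we need are collected in \S\ref{s:euclid}. The theorem is
stated in \S\ref{s:main}, where we also compare our proof with the earlier ones.

\subsection{The inequalities and their Euclidean extremals}\label{s:euclid}

Throughout, $(M,\sfd,\sfm)$ is a proper metric measure space: closed bounded
sets are compact, and the Borel measure $\sfm$ is positive and finite on every
ball $B_x(r)=\{y:\sfd(x,y)<r\}$, $r>0$. We write $\Lip_0(M)$ for the compactly
supported Lipschitz functions and put
\[
|\nabla u|_{\sfd}(y)=\limsup_{y'\to y}\frac{|u(y')-u(y)|}{\sfd(y,y')},
\]
with the value $0$ at isolated points. We abbreviate $\|\cdot\|_{L^s}$ to
$\|\cdot\|_s$ for $s>0$, and $\||\nabla u|_{\sfd}\|_{L^p}$ to $\|\nabla u\|_p$.
The Euclidean unit ball has volume $\omega_n$.

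Let $n\ge2$ be an integer, $p\in(1,n)$ and
$\alpha\in(0,\frac n{n-p}]\setminus\{1\}$. Set
\[
p'=\frac p{p-1},\qquad p^\star=\frac{np}{n-p},\qquad q=\alpha(p-1)+1,
\]
and define $\theta$ (for $\alpha>1$) and $\gamma$ (for $\alpha<1$) by
\begin{equation}\label{balance}
\frac1{\alpha p}=\frac\theta{p^\star}+\frac{1-\theta}q,\qquad
\frac1q=\frac\gamma{p^\star}+\frac{1-\gamma}{\alpha p}.
\end{equation}
Thus $\theta=\frac{p^\star(\alpha-1)}{\alpha p(p^\star-q)}$ and
$\gamma=\frac{p^\star(1-\alpha)}{q(p^\star-\alpha p)}$, as in \cite{K16}. We
consider four inequalities, each required for all $u\in\Lip_0(M)$:
\begin{align}
\|u\|_{\alpha p}&\le\cC\,\|\nabla u\|_p^\theta\,\|u\|_q^{1-\theta}
&&(\alpha>1),\tag{GN1}\label{GN1}\\
\|u\|_q&\le\cC\,\|\nabla u\|_p^\gamma\,\|u\|_{\alpha p}^{1-\gamma}
&&(\alpha<1),\tag{GN2}\label{GN2}\\
\mathbf{Ent}(|u|^p)&\le\frac np\log\big(\cC\,\|\nabla u\|_p^p\big)
&&(\|u\|_p=1),\tag{LS}\label{LS}\\
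\|u\|_1&\le\cC\,\|\nabla u\|_p\,\sfm(\supp u)^{1-1/p^\star}.
\tag{FK}\label{FK}
\end{align}
Here $\mathbf{Ent}(v)=\int v\log v\,d\sfm$. To each inequality we attach its
best constant $\Copt$ on $\R^n$ (named as in \cite{K16}), an exponent $\kappa$
and a profile $h:[0,\infty)\to[0,1]$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
&\text{(GN1)}&\text{(GN2)}&\text{(LS)}&\text{(FK)}\\ \hline
\Copt&\mathcal G_{\alpha,p,n}&\mathcal N_{\alpha,p,n}&\mathcal L_{p,n}
&\mathcal F_{p,n}\\
\kappa&\theta&\gamma&p&1\\
h(t)&(1+t^{p'})^{\frac1{1-\alpha}}&(1-t^{p'})_+^{\frac1{1-\alpha}}
&e^{-t^{p'}}&(1-t^{p'})_+
\end{array}
\]
The extremals are known from Del Pino and Dolbeault \cite{DD},
Cordero-Erausquin, Nazaret and Villani \cite[Theorem 4 and p.~320]{CNV} and
Gentil \cite[Theorem 1.1]{Gentil}.

\begin{theoremA}
In each of the four cases, $H(z)=h(|z|)$ gives equality in the inequality on
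$\R^n$ with $\cC=\Copt$, all terms being finite. In the case of \eqref{LS}, $H$
is first normalized in $L^p$.
\end{theoremA}

The numerical values of the constants will play no role.

\subsection{Statement of the main result}\label{s:main}

\begin{theorem}[Volume non-collapsing]\label{main}
Let $(M,\sfd,\sfm)$ be a proper $\mathsf{CD}(K,n)$ space with $K\ge0$. Suppose
that one of \eqref{GN1}, \eqref{GN2}, \eqref{LS}, \eqref{FK} holds on $M$ with a
constant $\cC>0$. Then $K=0$, and for every $x\in M$ and $\rho\ge0$,
\begin{equation}\label{growth}
\sfm(B_x(\rho))\ge\Big(\frac{\Copt}{\cC}\Big)^{n/\kappa}\omega_n\rho^n .
\end{equation}
\end{theorem}

This contains Theorems 1.1, 1.2 and 1.3 of \cite{K16}, with the same constants.
Those theorems assume in addition that $\cC\ge\Copt$ and that $\sfm$ has lower
$n$-density one at some point. It is already known that such assumptions can be
dropped, see \cite{NV,K25}. Our contribution is the proof.

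\begin{remark}
(a) The earlier proofs known to us use test functions of the form
$f(\sfd(x,\cdot)/R)$, and so have to estimate their integrals against an unknown
volume function. In \cite{K16}, following Ledoux \cite{Ledoux}, Xia \cite{Xia}
and Krist\'aly and Ohta \cite{KO}, this is done by comparing a differential
inequality with a Euclidean ODE, in a way adapted to each profile. For the
Sobolev inequality on manifolds, Pigola and Veronelli \cite{PV} use Laplacian
comparison instead.

(b) The shortest route so far is the blow-down $R\to\infty$. Versions of it
appear in Carron \cite{Carron}, Balogh and Krist\'aly \cite{BK}, and Nobili and
Violo \cite{NV}. Krist\'aly \cite{K25} applies it to the whole family of
inequalities. One shows that each rescaled integral converges to its Euclidean
counterpart multiplied by
$A=\lim_{r\to\infty}\sfm(B_x(r))/(\omega_nr^n)$. For \eqref{GN1} the outcome is
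\[
\Copt\,A^{\frac1{\alpha p}}\le\cC\,A^{\frac1{\alpha p}+\frac\theta n}.
\]
This is void when $A=0$, so collapsing must be excluded by a further argument.
Our proof needs neither the asymptotics of the integrals nor that further
argument. The number $A$ never appears, and \eqref{growth} is obtained directly
for the given ball. On the other hand, the blow-down in \cite{K25} also covers
spaces without a curvature bound, provided $A$ exists, whereas we rely on the
Bishop--Gromov inequality.

(c) Indexing sets by the radius of the Euclidean ball of the same volume is the
classical device of Schwarz symmetrization. Its use closest to ours is by
Kawakami and Muratori \cite[\S3]{KM}, who transfer radial functions from a
Cartan--Hadamard manifold to $\R^n$ in order to rule out radial Sobolev
extremals. We transfer functions in the opposite direction, under the opposite
curvature bound. The estimate \eqref{lip} below is an integrated form of the
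known inequality $r\operatorname{Per}(B_x(r))\le n\operatorname{Vol}(B_x(r))$.
See Morgan and Johnson \cite{MJ} and Mondino and Spadaro \cite{MS} for
isoperimetric comparisons of this kind.
\end{remark}

\section{Volume non-collapsing via the volume radius}

The curvature-dimension condition enters only through two standard facts.

\begin{theorem}[Sturm {\cite[\S2]{Sturm}}]\label{sturm}
Let $(M,\sfd,\sfm)$ satisfy $\mathsf{CD}(K,n)$.
\begin{itemize}
\item[\rm(i)] {\rm[Bonnet--Myers]} If $K>0$, then $M$ is compact, and hence
$\sfm(M)<\infty$.
\item[\rm(ii)] {\rm[Bishop--Gromov]} If $K=0$, then $r\mapsto\sfm(B_x(r))/r^n$
is non-increasing on $(0,\infty)$ for every $x\in M$.
\end{itemize}
\end{theorem}

\subsection{The volume radius}

The next lemma is the geometric part of the proof.

\begin{lemma}\label{radius}
Let $(M,\sfd,\sfm)$ satisfy $\mathsf{CD}(0,n)$ and $\sfm(M)=\infty$. Given
$x\in M$ and $\rho>0$, define $a>0$ by $\omega_na^n=\sfm(B_x(\rho))$. Then there
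is an $\frac a\rho$-Lipschitz function $\varphi:M\to[a,\infty)$ such that, for
every $t\ge a$, the set $\{\varphi\le t\}$ is a closed ball of measure
$\omega_nt^n$.
\end{lemma}

\begin{proof}
The \emph{volume radius} $\sigma(r)=(\sfm(B_x(r))/\omega_n)^{1/n}$ is
non-decreasing and unbounded, and $\sigma(\rho)=a$. By Bishop--Gromov,
$\sigma(r)/r$ is non-increasing. Hence, for $\rho\le r\le R$,
\begin{equation}\label{lip}
0\le\sigma(R)-\sigma(r)\le\frac{\sigma(r)}r\,(R-r)\le\frac a\rho\,(R-r).
\end{equation}
It follows that
\[
\varphi(y)=\sigma\big(\max\{\sfd(x,y),\rho\}\big)
\]
is $\frac a\rho$-Lipschitz. Given $t\ge a$, let $r\ge\rho$ be the largest
solution of $\sigma(r)=t$. Then $\{\varphi\le t\}=\{\sfd(x,\cdot)\le r\}$, and
this set has measure $\lim_{R\downarrow r}\omega_n\sigma(R)^n=\omega_nt^n$.
\end{proof}

The lemma says that $\varphi$ on $(M,\sfm)$ has the same distribution as
$z\mapsto\max\{|z|,a\}$ on $\R^n$. In particular, $\sfm(\{\varphi=t\})=0$ for
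$t>a$, and for every Borel function $g\ge0$ which is constant on $[0,a]$,
\begin{equation}\label{equi}
g\circ\varphi\ \text{ on }M\quad\text{and}\quad g(|\cdot|)\ \text{ on }\R^n
\quad\text{have the same distribution.}
\end{equation}

\subsection{A common form of the four inequalities}

Solving for the gradient term, we write each inequality as
\begin{equation}\label{common}
Q(u)\le\cC^{1/\kappa}\|\nabla u\|_p,\qquad u\in\Lip_0(M)\setminus\{0\},
\end{equation}
where
\[
Q(u)=
\begin{cases}
\|u\|_{\alpha p}^{1/\theta}\,\|u\|_q^{1-1/\theta}&\text{for \eqref{GN1}},\\[3pt]
\|u\|_q^{1/\gamma}\,\|u\|_{\alpha p}^{1-1/\gamma}&\text{for \eqref{GN2}},\\[3pt]
\|u\|_p\exp\big(\frac1n\mathbf{Ent}(|u|^p/\|u\|_p^p)\big)
&\text{for \eqref{LS}},\\[3pt]
\|u\|_1\,\sfm(\supp u)^{1/p^\star-1}&\text{for \eqref{FK}}.
\end{cases}
\]
The same formulas define $Q$ on $\R^n$, and Theorem A becomes
\begin{equation}\label{equality}
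Q(H)=\Copt^{1/\kappa}\|\nabla H\|_p .
\end{equation}

\begin{lemma}\label{Q}
{\rm(i)} On $\R^n$, the quotient $Q(U)/\|\nabla U\|_p$ is unchanged when
$U\in\Lip_0(\R^n)\setminus\{0\}$ is replaced by $U(\cdot/\lambda)$, $\lambda>0$.

{\rm(ii)} Let $w$ be either $H$ on $\R^n$, or the constant $1$ on a space of
finite measure. If non-zero continuous functions $w_k\ge0$ increase pointwise to
$w$, then $Q(w_k)\to Q(w)>0$.
\end{lemma}

\begin{proof}
(i) The dilation multiplies $\|U\|_s$ by $\lambda^{n/s}$ and the measure of the
support by $\lambda^n$, and it subtracts $n\log\lambda$ from
$\mathbf{Ent}(|U|^p/\|U\|_p^p)$. In view of \eqref{balance}, $Q(U)$ is
multiplied by $\lambda^{n/p^\star}=\lambda^{n/p-1}$, and so is $\|\nabla U\|_p$.

(ii) The norms converge by monotone convergence. For \eqref{LS}, dominated
convergence applies since $|w_k^p\log w_k^p|\le w^{p/2}\in L^1$. For \eqref{FK},
we have $\{w_k>0\}\subset\supp w_k\subset\supp w$, and the sets $\{w_k>0\}$
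increase to $\{w>0\}$, which has the same measure as $\supp w$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $x\in M$ and $\rho>0$; for $\rho=0$ there is nothing to prove.

\smallskip
\textsc{Step 1} (\emph{$\sfm(M)=\infty$ and $K=0$}). The functions
$w_k=(1-\sfd(x,\cdot)/k)_+\in\Lip_0(M)$ are $\frac1k$-Lipschitz and increase to
$1$. If $\sfm(M)$ were finite, \eqref{common} would give
$Q(w_k)\le\cC^{1/\kappa}\sfm(M)^{1/p}/k\to0$, contrary to Lemma \ref{Q}(ii).
Hence $\sfm(M)=\infty$, and $K=0$ by Bonnet--Myers. Let $a$ and $\varphi$ be as
in Lemma \ref{radius}.

\smallskip
\textsc{Step 2} (\emph{The test function}). For $0<\varepsilon<\frac12$,
truncate the profile:
\[
h_\varepsilon=\min\{(h-\varepsilon)_+,\,1-2\varepsilon\},\qquad
H_\varepsilon=h_\varepsilon(|\cdot|).
\]
The function $h_\varepsilon$ is Lipschitz, compactly supported, constant near
$0$, and smooth except at two corners. Choose $\lambda$ so large that
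$f=h_\varepsilon(\cdot/\lambda)$ is constant on $[0,2a]$, and put
\[
u=f\circ\varphi\in\Lip_0(M),\qquad U=f(|\cdot|)=H_\varepsilon(\cdot/\lambda).
\]
By \eqref{equi} with $g=f$, the functions $u$ and $U$ have the same Lebesgue
norms and the same entropy. Their supports also have the same measure. Indeed,
if $\{f>0\}=[0,b)$, then $\supp u$ lies between $\{\varphi<b\}$ and
$\{\varphi\le b\}$, and both sets have measure $\omega_nb^n$. Thus $Q(u)=Q(U)$.

Since $\varphi$ is $\frac a\rho$-Lipschitz, we have
$|\nabla u|_{\sfd}\le\frac a\rho\,|f'|\circ\varphi$ outside the two level sets
of $\varphi$ that correspond to the corners of $f$. These sets are null. So
\eqref{equi} with $g=|f'|$ gives $\|\nabla u\|_p\le\frac a\rho\|\nabla U\|_p$.
Applying \eqref{common} to $u$, we obtain
\begin{equation}\label{transfer}
Q(U)\le\cC^{1/\kappa}\,\frac a\rho\,\|\nabla U\|_p .
\end{equation}

\smallskip
\textsc{Step 3} (\emph{Conclusion}). By Lemma \ref{Q}(i), we may replace $U$ by
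$H_\varepsilon$ in \eqref{transfer}. Moreover,
$\|\nabla H_\varepsilon\|_p\le\|\nabla H\|_p$, and $H_\varepsilon$ increases to
$H$ as $\varepsilon\downarrow0$. Hence \eqref{equality} and Lemma \ref{Q}(ii)
yield
\[
\Copt^{1/\kappa}\|\nabla H\|_p=\lim_{\varepsilon\downarrow0}Q(H_\varepsilon)
\le\cC^{1/\kappa}\,\frac a\rho\,\|\nabla H\|_p .
\]
Thus $a\ge(\Copt/\cC)^{1/\kappa}\rho$. Since $\sfm(B_x(\rho))=\omega_na^n$, this
is \eqref{growth}.\qed

\begin{remark}
Only radial functions on $\R^n$ were used. The proof therefore works for real
$n>1$ as well, if $\R^n$ is replaced by the half-line with the measure
$n\omega_nt^{n-1}dt$, where $\omega_n=\pi^{n/2}/\Gamma(\frac n2+1)$, and $\Copt$
is defined by \eqref{equality}.
\end{remark}

\section{Rigidity in the smooth setting}

Theorem \ref{main} does not assume $\cC\ge\Copt$. On manifolds with non-negative
Ricci curvature it therefore also yields this bound, which is obtained in
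\cite{K16} by a separate argument in local charts.

\begin{corollary}
Let $(M,g)$ be a complete connected $n$-dimensional Riemannian manifold with
$\mathrm{Ric}\ge0$ on which one of the four inequalities holds with constant
$\cC$. Then $\cC\ge\Copt$, and if $\cC=\Copt$, then $(M,g)$ is isometric to
$\R^n$.
\end{corollary}

\begin{proof}
With its Riemannian distance and volume, $M$ is a proper $\mathsf{CD}(0,n)$
space. Theorem \ref{main} and Bishop's inequality give
\[
\Big(\frac{\Copt}{\cC}\Big)^{n/\kappa}
\le\frac{\operatorname{Vol}_g(B_x(\rho))}{\omega_n\rho^n}\le1
\qquad(x\in M,\ \rho>0),
\]
so $\cC\ge\Copt$. If $\cC=\Copt$, all balls have Euclidean volume, and the
equality case of Bishop's inequality identifies $(M,g)$ with $\R^n$.
\end{proof}

The results of \cite[\S3]{K16} on homotopy groups and on Berwald spaces are
deduced there from the estimate \eqref{growth}, and those deductions apply
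unchanged.

\end{document}
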